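\documentclass[letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{fact}{Fact}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\sml}{\textsc{StrategyMaxLeaf}}

\begin{document}

\title{Tight bounds on pricing strategies for viral marketing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller prices a product that spreads through a social network by recommendation. Arthur, Motwani, Sharma and Xu gave a non-adaptive strategy whose expected revenue is within a factor $O(K)$ of the best adaptive strategy. Here $K=LJ$ is the complexity of the buyer model: $L$ bounds the revenue on a line, and $J$ measures how reluctant buyers are to pay. We give a polynomial-time non-adaptive strategy with factor $O(J+(\log L/\log\log L)^{1/3})$, and we prove that both terms are necessary.

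We also find the best possible factor for non-adaptive strategies in the two standard models. It is $\Theta((\log K/\log\log K)^{1/3})$ for Independent Cascade and $\Theta(\log K)$ for Linear Threshold. In particular, no absolute constant bounds the adaptivity gap in either model. On the other hand, we give a polynomial-time adaptive strategy that is within an absolute constant of optimal for every Independent Cascade model and every network.
\end{abstract}

\section{Introduction}
When a product is sold by word of mouth, every price carries a risk. A person who turns down an offer pays nothing, and she also fails to recommend the product to her friends, who may then never hear of it. A seller who knows the network must decide where this risk is worth taking and where the product should be given away.

Arthur, Motwani, Sharma and Xu~\cite{AMSX} formalized this problem and compared two kinds of sellers. A \emph{non-adaptive} seller commits to one price per person in advance. An \emph{adaptive} seller watches the cascade and sets each price when the offer is made. The ratio of their optimal revenues is the \emph{adaptivity gap}. The main theorem of~\cite{AMSX} is that a non-adaptive strategy built on a spanning tree with many leaves is $O(K)$-competitive with the best adaptive strategy, where
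\[
K=LJ,\qquad J=\frac1{(1-f)cq}.
\]
Here $L$ bounds the revenue available on a line, and a buyer pays $c$ with probability at least $q$ once more than a fraction $f$ of her friends recommend the product.

This factor does not depend on the network, but it does depend on the buyers. It is large if they rarely pay, and it is also large if they almost always accept some small price. In this paper we ask how much of this dependence is necessary.

\subsection{Our contributions}
Let $\gamma(z)$ be the least integer $k\ge2$ with $k^{k^3}\ge z$, so that $\gamma(z)=\Theta((\log z/\log\log z)^{1/3})$ as $z\to\infty$. The table lists competitive ratios against the best adaptive strategy. All hidden constants in this paper are absolute.

\begin{center}
\begin{tabular}{l|c|c|c}
Buyer model & Bound of \cite{AMSX} & Best non-adaptive ratio & Polynomial-time adaptive\\ \hline
General & $O(LJ)$ & $\Theta(J+\gamma(L))$ & $O(J)$\\
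Independent Cascade & $O(K)$ & $\Theta(\gamma(K))$ & $O(1)$\\
Linear Threshold & $O(K)$ & $\Theta(\log K)$ & $O(\log K)$
\end{tabular}
\end{center}

Our main result is the first row (Theorem~\ref{thm:main}). The product of the two parameters becomes a sum, and $L$ is replaced by less than the cube root of its logarithm. The assumption that $L$ is finite can also be dropped, in which case the ratio on $n$ vertices is $O(J+\gamma(n))$. The other rows are Theorems~\ref{thm:icm} and~\ref{thm:ltm}. For Independent Cascade we need no smoothness assumption on the cost function.

All the upper bounds are attained in polynomial time, although we do not match the near-linear running time of~\cite{AMSX}. The lower bounds are worst-case adaptivity gaps, so they hold regardless of computation. In the first row they hold for every $f<1$, all $c,q\le\frac12$ and all $L\ge3$.

The cube root has a short explanation. On a long cycle, an adaptive seller can charge people until someone refuses, and then reach everyone else from the other side. A non-adaptive seller can instead charge a random arc that carries a $1/k$ fraction of the revenue. A vertex is then lost only if it lies in that arc and there is a refusal on each side of it, which has probability $O(1/k^3)$. So about $k^3$ nested cycles can be tolerated. We show that nested cycles are the only way in which $L$ matters.

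\subsection{Related work}
Kempe, Kleinberg and Tardos~\cite{KKT} studied the Independent Cascade and Linear Threshold models without prices. Hartline, Mirrokni and Sundararajan~\cite{HMS} introduced influence-and-exploit pricing, and Fotakis and Siminelakis~\cite{FS} improved their guarantees for uniform additive valuations. In those two papers the seller may approach any buyer at any time, so a refusal never disconnects the network. For the model considered here, we know of no earlier improvement on the bound of~\cite{AMSX}.

Adaptivity gaps have been studied for the choice of seeds in influence maximization~\cite{PC} and for stochastic probing~\cite{GNS}. The decisions there concern which elements to select under a constraint, and we do not use those results.

A closer relative is connected maximum cut. It is essentially the non-adaptive problem for Independent Cascade buyers who accept every positive price with the same tiny probability. Hajiaghayi et al.~\cite{HKMPS} and Gandhi et al.~\cite{GHKPS} gave logarithmic approximations for it using trees with many leaves.

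Besides the strategy of~\cite{AMSX}, we borrow the three spanning trees from Jaeger's proof of the 8-flow theorem~\cite{Jaeger}, the usual way of connecting a dominating set (see~\cite{GK}), and core numbers~\cite{Seidman}.

\section{The Formal Model}\label{sec:model}
The network is a connected simple graph $G$ on $n$ vertices with a nonempty seed set $S^0$. The other vertices are \emph{buyers}, and there is at least one. Seeds become active at step 0. At step $t\ge1$, the vertices activated at step $t-1$ recommend the product to their inactive neighbors. Each buyer who receives a recommendation is quoted one price in $[0,1]$ at that step. If she accepts, she pays it and becomes active.

We write $\OPT$ for the supremum of the expected revenue over adaptive strategies. A strategy is \emph{$\alpha$-competitive} if its expected revenue is at least $\OPT/\alpha$. As in~\cite{AMSX}, a non-adaptive strategy may draw its prices at random before the cascade begins, and we analyze the problem without cashbacks. A cashback $r$ costs at most $rn$, so a small enough positive one preserves all our guarantees.

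\subsection{Buyer decisions}
The general buyer model of~\cite{AMSX} is described informally, and we make it precise as follows.

\begin{defn}
A \emph{model} specifies, for each $d$, a distribution of \emph{valuations} $(X_1,\dots,X_d)\in[0,1]^d$, with arbitrary correlation between the coordinates. Each buyer of degree $d$ draws her valuations privately and independently of the others. She accepts price $x$ at a given step if and only if $x\le X_i$ for some $i$ such that her $i$th recommendation arrives at that step.
\end{defn}

Thus price 0 is always accepted. The parameters of a model are those of~\cite{AMSX}:
\begin{enumerate}
\item $L\in[1,\infty]$ is an upper bound on $\OPT$ for every path whose two endpoints are the seeds. (The normalization $L\ge1$ is implicit in~\cite[Lemma 6]{AMSX}.)
\item $f\in[0,1)$ and $c,q\in(0,1]$ satisfy $\Pr[\max_{i\le\lfloor fd\rfloor+1}X_i\ge c]\ge q$ for every $d$.
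\end{enumerate}

\begin{defn}
In an \emph{Independent Cascade} model, all valuations are independent and have one common distribution, not concentrated at 0.
\end{defn}
A nonincreasing cost function $C$ in the sense of~\cite{AMSX} corresponds to $X_i=C(\xi_i)$ with $\xi_i$ uniform in $[0,1]$.

\begin{defn}
A \emph{Linear Threshold} model is given by a nonzero, nonincreasing, left-continuous function $B:(0,1]\to[0,1]$. A buyer of degree $d$ draws $\theta$ uniformly from $[0,1]$, and for $x>0$ she has $X_i\ge x$ exactly when $\theta\le\frac idB(x)$.
\end{defn}

Throughout, $p(x)=\Pr[X_1\ge x]$ for a buyer of degree two. The seller knows the model. In running times, maximizing an explicit expression in $x$ and $p(x)$ over a single price $x$ counts as one operation. These maxima exist because $p$ is upper semicontinuous, and for a finite menu of prices they are found by enumeration.

We will use the following consequence of $(1-z)^m\le1/(1+mz)$:
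\begin{equation}\label{eq:basic}
1-(1-z)^m\ \ge\ \frac{z}{1/m+z}\qquad(0\le z\le1,\ m\ge1).
\end{equation}

\section{Approximating the Optimal Revenue}\label{sec:approx}
Our strategy chooses uniformly among four non-adaptive strategies. One is the strategy \sml{} of~\cite{AMSX}. The other three charge only buyers of degree two.

\begin{defn}
A \emph{link} is a buyer of degree two, and a \emph{hub} is any other buyer. A \emph{chain} is a component of the subgraph induced by the links. Let $g$ be the number of hubs plus the number of chains. An offer to a link is \emph{early} if exactly one of its neighbors is active, and \emph{late} otherwise.
\end{defn}

Every chain is a path, and its inactive links always form an interval. So each chain sees at most one late offer. It also sees at most two rejected early offers, because a link that rejects one stays at an end of the interval until no other link is left.

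We first restate the guarantee of \sml{} in terms of $g$. The argument is that of~\cite{AMSX}.

\begin{fact}\label{fact:leaves}
A connected graph with $n_3$ vertices of degree at least three has a spanning tree with at least $n_3/8$ leaves~\cite[Lemma 3]{AMSX}. A spanning tree with at least a third of the maximum number of leaves can be found in polynomial time~\cite{LR}.
\end{fact}

\begin{lemma}\label{lem:maxleaf}
\sml{} has expected revenue $\Omega(g/J)$.
\end{lemma}
\begin{proof}
Merge the seeds into a root $s$, and delete loops and repeated edges. Let $M$ be the maximum number of leaves in a spanning tree of the result. A hub is either adjacent to $s$ or keeps its degree. There are at most $M$ neighbors of $s$, at most $M$ vertices of degree one, and at most $8M$ of degree at least three. So there are at most $10M$ hubs.

Fact~\ref{fact:leaves} gives a tree with $\ell\ge\max(1,M/3-1)$ leaves other than $s$. A deepest vertex of any chain is a leaf or the parent of a hub, so $g=O(\ell)$.

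The strategy charges $c$ to each of these leaves independently with probability $(1-f)/2$. All other buyers get the product for free, and all of them become active. By Markov's inequality, with probability at least $\frac12$ a charged leaf has less than a fraction $1-f$ of its neighbors charged. The expected revenue is therefore at least $\ell(1-f)cq/4$.
\end{proof}

Hubs and late offers bring any strategy at most $g$ in total. It remains to compete with the revenue from early offers, and for this we regard links as edges. Subdivide every edge between two links with a dummy vertex, identify the seeds, and contract every edge that has no link as an endpoint. Then replace each link and its two edges by a single edge. The result is a connected multigraph $H$, rooted at the vertex containing the seeds, whose edges are the links.

On any rooted multigraph, consider the following game. Initially only the root is \emph{reached}. The player repeatedly \emph{probes} a new edge that has a reached endpoint, naming a price $x$. With probability $p(x)$ she gains $x$ and both endpoints become reached. Let $\val(\cdot)$ be the supremum of her expected gain.

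If instead a price $x_e$ is fixed for every edge, call $e$ \emph{open} when its first valuation is at least $x_e$. The \emph{yield} of the prices is the expected total price of the open edges that are joined to the root by open edges.

\begin{lemma}\label{lem:game}
Every strategy earns at most $\val(H)$ in expectation from early offers. Conversely, let $F\subseteq E(H)$, fix prices on the edges of the contraction $H/F$, and give the product for free to $F$ and to all hubs. The expected revenue in $G$ is at least the yield in $H/F$.
\end{lemma}
\begin{proof}
Any recommendation can be traced back to a seed along a path whose links accepted early offers. Hence a player can simulate the seller. She answers each early offer by probing the corresponding edge, and samples all other decisions from their conditional distributions. An early offer is the link's first offer, so it is accepted with probability $p(x)$ given the past.

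For the converse, consider a vertex of $H$ that is the root or is incident to a link that has bought. All hubs contracted into this vertex become active, so every link incident to it receives an offer at some step. An open link accepts its first offer, and all links of $F$ are open. The claim follows by induction along open paths.
\end{proof}

A \emph{cactus} is a connected multigraph in which every edge lies on at most one cycle. Loops count as cycles. We reduce the game to cacti using the following fact.

\begin{fact}[see \cite{Jaeger}]\label{fact:trees}
A connected multigraph with no cut of one or two edges has three spanning trees with no edge common to all three. They can be found in polynomial time.
\end{fact}
Indeed, doubling every edge gives a 6-edge-connected multigraph. This has three edge-disjoint spanning trees by the theorem of Nash-Williams and Tutte, and matroid partition finds them.

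\begin{lemma}\label{lem:cacti}
One can find $F_1,F_2,F_3\subseteq E(H)$ in polynomial time such that each $H/F_i$ is a cactus with at most $g$ cycles, and $\val(H)\le\sum_i\val(H/F_i)$.
\end{lemma}
\begin{proof}
Call two non-bridge edges equivalent if they lie on the same cycles, that is, if deleting either makes the other a bridge. Every cycle is a union of classes. The links of one chain lie on the same cycles, so there are at most $g$ classes.

Choose a representative of each class, and contract all other edges, including the bridges, to get $H'$. A cut of $H'$ is a cut of $H$ made of representatives. It cannot have one edge, since representatives are not bridges. It cannot have two, since a cycle meets a cut an even number of times and the two edges would be equivalent. Take trees $T_1,T_2,T_3$ of $H'$ from Fact~\ref{fact:trees}, and let $F_i$ be the union of the classes represented in $T_i$.

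Let $\sigma$ be a class outside $F_i$. The fundamental cycle of its representative with respect to $T_i$ extends by contracted edges to a cycle $C$ of $H$, and $C\setminus F_i=\sigma$. So $\sigma$ contains a cycle of $H/F_i$. On the other hand, every cycle of $H/F_i$ has the form $C\setminus F_i$ for a cycle $C$ of $H$, and so it is a union of classes. No cycle properly contains another, so every cycle of $H/F_i$ is a single class. This shows that $H/F_i$ is a cactus with at most $g$ cycles.

A player on $H/F_i$ can imitate a player on $H$, tossing her own coins for $F_i$, and collect everything gained outside $F_i$. Since $F_1\cap F_2\cap F_3=\emptyset$, the inequality follows.
\end{proof}

Now fix one of these cacti. Its \emph{blocks} are its bridges and its cycles. The \emph{top} of a block is its vertex nearest the root, and its other vertices are its \emph{exits}. A block is \emph{below} a vertex $u$ if every path from the root to its top contains $u$. Define
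\[
\varphi(m)=\max_x\frac{x\,p(x)}{1/m+1-p(x)}.
\]
At a maximizing price $x$, inequality~\eqref{eq:basic} with $z=1-p(x)$ gives
\begin{equation}\label{eq:phi}
\varphi(m)\le x\sum_{i=1}^m p(x)^i\le L .
\end{equation}
(If $p(x)=1$, the first inequality is an equality.) The second inequality comes from charging $x$ to everyone on a line of $m$ buyers.

Working upward, let $U(u)$ be the sum of $U(Z)$ over the blocks $Z$ with top $u$, where
\[
U(Z)=\begin{cases}
\max_x p(x)\,(x+U(v)) & \text{if $Z$ is a bridge with exit $v$,}\\
3\varphi(m)+\sum_{v\text{ exit of }Z}U(v) & \text{if $Z$ is a cycle with $m$ edges.}
\end{cases}
\]
Write $U$ for the value at the root. Let $x_Z$ be a maximizing price: in the first line for a bridge, and in $\varphi(m)$ for a cycle. Put $r_Z=x_Zp(x_Z)$ for a bridge and $r_Z=3\varphi(m)$ for a cycle. Let $\pi_Z$ be the product of $p(x_{Z'})$ over the bridges $Z'$ between the root and the top of $Z$. Unrolling the recursion gives
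\begin{equation}\label{eq:unroll}
U=\sum_Z\pi_Zr_Z .
\end{equation}

\begin{lemma}\label{lem:upper}
The value of the game on the cactus is at most $U$.
\end{lemma}
\begin{proof}
On a cycle with $m$ edges, a probe at price $x$ gains $xp(x)\le\varphi(m)\,(1/m+1-p(x))$ in expectation. There are at most $m$ probes on the cycle, and at most two of them fail. So the cycle's own edges give at most $3\varphi(m)$ in expectation.

No edge below $u$ has been probed when $u$ is first reached. By induction upward, the expected gain below $u$, conditioned on the history at that moment, is at most $U(u)$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:arcs}
Let $\Lambda=\min(K,n)$ and $k=\gamma(\Lambda)$. One can sample fixed prices on the cactus in polynomial time whose expected yield $A$ satisfies $U\le48kA+3g/J$.
\end{lemma}
\begin{proof}
Let $\mu(u)$ be the number of cycles below $u$. Call $u$ \emph{heavy} if $\mu(u)\ge\Lambda$, and call a cycle \emph{crowded} if it has at least two heavy exits. If $\Lambda=n$, nothing is heavy. Otherwise $\Lambda=K$. Make each exit a child of the top of its block. The heavy vertices, if there are any, form a rooted subtree. Its leaves have disjoint sets of cycles below them, so it has at most $g/K$ leaves, and there are at most $g/K$ crowded cycles. By~\eqref{eq:phi}, crowded cycles contribute at most $3Lg/K=3g/J$ to~\eqref{eq:unroll}.

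Give every bridge $Z$ the price $x_Z$, and make crowded cycles free. For any other cycle $Z$, with $m$ edges, put $x=x_Z$, $\epsilon=1-p(x)$ and $m'=1/(1/m+\epsilon)$. Then $m'\le m$, $m'\epsilon\le1$ and $\varphi(m)=xp(x)m'$. We price these cycles independently, as follows.
\begin{itemize}
\item If $m'<4k$, charge $x$ on one edge.
\item Otherwise let $a=\lfloor m'/(2k)\rfloor\ge m'/(4k)$. Starting at the top, mark off $2k$ consecutive arcs of $a$ edges each. Call the $k$ exits with largest $\mu$ \emph{protected}, and the other exits \emph{exposed}. At least $k$ arcs have no protected interior vertex. Choose one of these uniformly, and charge $x$ on its edges.
\end{itemize}
All remaining edges are free.

Suppose the top of $Z$ is joined to the root. In the first case, $Z$ yields $xp(x)\ge\varphi(m)/(4k)$. In the second case $a\epsilon\le1/(2k)$, so $Z$ yields at least
\[
a\,x\,p(x)^a\ge a\,x\,p(x)(1-a\epsilon)\ge\frac{\varphi(m)}{8k}.
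\]
So every block that is not crowded yields at least $r_Z/(24k)$, given that its top is joined to the root.

An exit of a cycle can be separated from the top only if it is interior to the chosen arc and two edges of that arc are closed. This can happen only to an exposed vertex, and it has probability at most
\[
\frac1k\cdot\frac{(a\epsilon)^2}{2}\le\frac1{8k^3}.
\]

Let $u_1,\dots,u_r$ be the exposed vertices, in order, through which one leaves the blocks between the root and a given block $Z$. An exposed vertex is not heavy, since otherwise the protected exits would be heavy and its cycle would be crowded. So $\mu(u_1)<\Lambda$. The cycle with exit $u_{i+1}$ is below $u_i$, and it has $k$ other exits with $\mu$ at least $\mu(u_{i+1})$. So $\mu(u_{i+1})\le\mu(u_i)/k$. If $r\ge2$, then $\mu(u_{r-1})\ge1$, which gives $k^{r-2}<\Lambda\le k^{k^3}$.

Thus $r\le k^3+2$, and all the cycles on the way are crossed with probability at least $1-(k^3+2)/(8k^3)\ge\frac12$. Different blocks are independent, so the top of $Z$ is joined to the root with probability at least $\pi_Z/2$. Summing over the blocks gives $A\ge(U-3g/J)/(48k)$.
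\end{proof}

An adaptive seller can avoid the factor $k$, even though she does not choose when recommendations arrive.

\begin{lemma}\label{lem:adaptlinks}
There is a polynomial-time adaptive strategy on $G$ with expected revenue at least $U/6$.
\end{lemma}
\begin{proof}
Each bridge $Z$ of the cactus is quoted $x_Z$. For each cycle $Z$, at every step at which some of its links receive their first offers, quote $x_Z$ to one of those links. Stop doing so once a link of $Z$ has rejected. Every other offer in $G$ is free.

Fix a block $Z$, and condition on the bridges above it being open, which has probability $\pi_Z$. At most one link of each cycle ever rejects. So, as in Lemma~\ref{lem:game}, every link of $Z$ eventually receives an offer. A bridge then earns at least $r_Z$.

On a cycle with $m$ edges, the links that have bought form an arc through the top, so at most two links receive their first offers at any step. Hence at least $\lceil m/2\rceil$ links are charged unless one rejects. Each accepts with probability at least $p(x_Z)$ given the past. By~\eqref{eq:phi}, the cycle earns at least
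\[
x_Z\sum_{i=1}^{\lceil m/2\rceil}p(x_Z)^i\ge\frac{\varphi(m)}2=\frac{r_Z}6 .
\]
Now apply~\eqref{eq:unroll}.
\end{proof}

These lemmas together give our main theorem.

\begin{theorem}\label{thm:main}
For every model and every network, there is a polynomial-time non-adaptive strategy that is $O(J+\gamma(\min(L,n)))$-competitive. There is also a polynomial-time adaptive strategy that is $O(J)$-competitive. Both statements allow $L=\infty$.
\end{theorem}
\begin{proof}
Let $U_1,U_2,U_3$ be the values of $U$ for the three cacti. Lemmas~\ref{lem:game}, \ref{lem:cacti} and~\ref{lem:upper} give
\[
\OPT\le g+U_1+U_2+U_3 .
\]
Choose uniformly among \sml{} and the three strategies given by Lemmas~\ref{lem:game} and~\ref{lem:arcs}. By Lemma~\ref{lem:maxleaf}, this is $O(J+\gamma(\min(K,n)))$-competitive. The first claim follows because $\gamma(yz)\le\gamma(y)+\gamma(z)$ and $\gamma(J)=O(J)$. For the second claim, use Lemma~\ref{lem:adaptlinks} in place of Lemma~\ref{lem:arcs}.
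\end{proof}

Lemmas~\ref{lem:lowcycles} and~\ref{lem:lowlayers} in the appendix match the two terms of the non-adaptive bound.

\begin{corollary}\label{cor:gap}
Let $f\in[0,1)$, $c,q\in(0,\frac12]$ and $3\le L<\infty$. The worst adaptivity gap over all models with these parameters and all networks is $\Theta(J+\gamma(L))$.
\end{corollary}

\section{Independent Cascade and Linear Threshold}
The term $J$ came from bounding the revenue of each hub and each late offer by 1. In the two standard models we can do much better.

\subsection{Independent Cascade}
Let
\[
R(d)=\max_x\,x\bigl(1-(1-p(x))^d\bigr)
\]
be the best revenue from one price and $d$ recommendations, with $R(0)=0$, and let $\kappa=R(1)$. The expression being maximized is concave and nondecreasing in $d$. So $R(d)$ is nondecreasing and $R(d)/d$ is nonincreasing. In particular $R$ is subadditive, and $R(d)\le\min(1,\kappa d)$.

A buyer of degree one shows that $J\ge1/\kappa$ for every valid choice of $f,c,q$. Equality holds when $f=0$, the price $c$ attains $\kappa$, and $q=p(c)$. We fix this choice, so \sml{} earns $\Omega(\kappa g)$.

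Let $G_0$ be the subgraph induced by the hubs. The \emph{core number} $k_v$ of a hub $v$ is the largest minimum degree of a subgraph of $G_0$ containing $v$. Thus
\begin{equation}\label{eq:core}
\text{every hub $v$ has at least $k_v$ neighboring hubs $u$ with $k_u\ge k_v$.}
\end{equation}
Let $s_v$ be the number of seeds adjacent to $v$. Sums over $v$ below range over the hubs.

\begin{lemma}\label{lem:icmupper}
$\OPT\le\val(H)+2\sum_vR(s_v)+4\sum_vR(k_v)+6\kappa g$.
\end{lemma}
\begin{proof}
A late offer involves at most two fresh valuations, so late offers earn at most $2\kappa g$. For a hub of degree $d$, reveal the valuations one at a time as they are needed, until she buys. By~\eqref{eq:basic}, a valuation tested against price $x$ earns $xp(x)\le R(d)(1/d+p(x))$ in expectation. There are at most $d$ tests and at most one success, so she pays at most $2R(d)$ in expectation.

Let $d_v$ be the degree of $v$ in $G_0$. At most $2g$ edges join hubs to links. By subadditivity, the hubs pay at most
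\[
2\sum_vR(s_v)+2\sum_vR(d_v)+4\kappa g .
\]

Write $\sum_vR(d_v)$ as the sum of $R(d_u)/d_u+R(d_v)/d_v$ over the edges $uv$ of $G_0$. Repeatedly delete a vertex of minimum degree from $G_0$. Suppose $v$ has $e\ge1$ remaining edges when it is deleted. Then $e\le k_v$, and all endpoints of those edges have degree at least $e$. So those edges contribute at most $2R(e)\le2R(k_v)$. Hence $\sum_vR(d_v)\le2\sum_vR(k_v)$. Lemma~\ref{lem:game} accounts for the early offers.
\end{proof}

Fixed prices earn $\sum_vR(s_v)$ in the first step alone, so only $\sum_vR(k_v)$ needs a new strategy. We begin with a non-adaptive one.

\begin{lemma}\label{lem:hubs}
Let $W=\min(n,1/\kappa)$. There is a polynomial-time non-adaptive strategy whose expected revenue $A$ satisfies
\[
\sum_vR(k_v)=O\bigl((A+\kappa g)\log\log(W+16)\bigr).
\]
\end{lemma}
\begin{proof}
Give each hub the weight $w(v)=R(k_v)/\kappa\le\min(k_v,W)$, and let $T$ be the total weight. Put $D_0=256$ and $D_{i+1}=D_i^{5/4}$, and let $V_i$ be the set of hubs with weight in $[D_i,D_{i+1})$. Only $O(\log\log(W+16))$ of these sets are nonempty.

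Treat each $i$ separately. While some hub has at least $\sqrt{D_i}$ uncovered neighbors in $V_i$, make it a \emph{center} and let it cover those neighbors. Let $Q_i$ be the set that gets covered.

By~\eqref{eq:core}, each $v\in V_i\setminus Q_i$ has at least $w(v)$ neighbors of weight at least $D_i$. There are at most $T/D_i$ hubs of such weight, and each has fewer than $\sqrt{D_i}$ neighbors in $V_i\setminus Q_i$. So $w(V_i\setminus Q_i)\le T/\sqrt{D_i}$. Since $D_{i+1}\ge4D_i$, we get
\begin{equation}\label{eq:covered}
\sum_iw(Q_i)\ge\tfrac78T-256g .
\end{equation}

Next we connect the centers for a fixed $i$. Start with $P$ equal to $Q_i$ minus the centers, and let $S$ always denote the set of vertices reachable from the seeds in $G-P$. While some center is outside $S$, take a path in $G$ from a seed to it. Let $a$ be the last vertex of the path that is in $S$ or adjacent to $S$. This is not the final vertex, since a center adjacent to $S$ is in $S$. Let $b$ be the first later vertex that is a center or lies in $P$. As $b$ is neither in $S$ nor adjacent to it, $b$ is a center outside $S$ or is covered by one. Deleting $a$ and $b$ from $P$ brings that center into $S$.

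At the end, every vertex of $P$ is adjacent to $S$. There are at most $|Q_i|/\sqrt{D_i}$ centers, and we removed at most three vertices of $Q_i$ per center. The removed weight is at most $3|Q_i|D_i^{3/4}\le\frac34w(Q_i)$. So $w(P)\ge w(Q_i)/4$.

For $v\in P$, call a neighboring hub \emph{private} if it is outside $P$ and has no other neighbor in $P$. Let $d'_v$ be the number of neighboring hubs that are not private. There are at most $g$ private hubs altogether, so subadditivity gives $\sum_{v\in P}R(d'_v)\ge\kappa(w(P)-g)$.

Independently with probability $\frac12$, charge each $v\in P$ a price attaining $R(d'_v)$. Everyone else gets the product for free. Given that $v$ is charged, each of those $d'_v$ neighbors is joined to a seed by free vertices with probability at least $\frac12$. If $j$ of them are, then $v$ pays at least $(j/d'_v)R(d'_v)$ in expectation, by concavity. The expected revenue $A_i$ is therefore at least $\frac14\sum_{v\in P}R(d'_v)$, and so
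\[
\kappa\,w(Q_i)\le16A_i+4\kappa g .
\]
Choose $i$ uniformly among the indices with $V_i$ nonempty, and apply~\eqref{eq:covered}. If there are none, then $T\le256g$ and any strategy will do.
\end{proof}

An adaptive seller can remove the factor $\log\log(W+16)$. She keeps the cascade alive by giving away one copy per step in each component of inactive buyers, much as in a depth-first search.

\begin{lemma}\label{lem:adapthubs}
There is a polynomial-time adaptive strategy whose expected revenue $A$ satisfies $\sum_vR(k_v)\le500A+40\kappa g$.
\end{lemma}
\begin{proof}
Let $Y$ be the set of hubs with $k_v\ge1$. For $v\in Y$, let $w(v)$ now be the largest number $10^j\kappa\le R(k_v)$ with $j$ an integer. Let $\delta_v\le k_v$ be least with $R(\delta_v)\ge w(v)$, let $x_v$ be a price attaining $R(\delta_v)$, and put $y_v=w(v)/\delta_v$. Then $w(v)\le x_v\le1$ and $y_v\le\kappa$, and $y_v$ is determined by $w(v)$. By concavity, for $i\le\delta_v$,
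\begin{equation}\label{eq:offer}
\text{an offer at price $x_v$ with at least $i$ new recommendations earns at least $iy_v$ in expectation.}
\end{equation}
Set $w=0$ outside $Y$, and let $T$ be the total weight. It suffices to prove $T\le50A+4\kappa g$.

Using~\eqref{eq:core}, choose for each $v\in Y$ a set $N_v\subseteq Y$ of $\delta_v$ neighbors, all of weight at least $w(v)$. The \emph{load} of a buyer $u$ is
\[
\lambda(u)=w(u)+\sum_{v:\,u\in N_v}y_v .
\]
The loads sum to $2T$. Call $u\in Y$ a \emph{client} if $\lambda(u)<10w(u)$. The \emph{default price} is $x_u$ for a client and 1 for any other buyer.

\medskip\noindent\emph{The strategy.}
The strategy may \emph{retire} whole components of inactive buyers. The \emph{regions} at a step are the components formed by the inactive, unretired buyers at the start of that step. The \emph{children} of a region are the regions of the next step contained in it.

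In each region $Z$, let the \emph{pivot} $v$ be a buyer of largest load among those now receiving a recommendation. Let $\beta(Z)$ be $y_v$ times the number of its new recommendations from $N_v$, or 0 if $v\notin Y$.
\begin{itemize}
\item If $\beta(Z)>w(Z)/10$, quote $x_v$ to $v$ and retire $Z$.
\item Otherwise \emph{free} $v$, that is, quote it price 0.
\end{itemize}
Every other offer, including those to retired buyers, is at the default price.

Pivots exist at step 1 because $G$ is connected. They exist later because a region with children was connected and has just lost a vertex, so each child has a newly active neighbor. Every buyer is eventually retired, freed, or sold the product at the default price. No buyer is a pivot twice.

\medskip\noindent\emph{The analysis.}
We bound the expected total weight of four groups of buyers.
\begin{itemize}
\item Retired buyers weigh at most $10A$, by~\eqref{eq:offer}.
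\item Buyers who pay the default price weigh at most $A$.
\item Non-clients weigh at most $\frac1{10}\cdot2T=T/5$.
\item Suppose $v$ is freed, and after that step it has an inactive neighbor of load at least $10w(v)$. Then some child region has a pivot of load at least $10w(v)$. Different $v$ give different pivots, so such buyers weigh at most $T/5$.
\end{itemize}
Any other $v\in Y$ is a client, freed in some region $Z$ at some step $t$, and all its neighbors that remain inactive have load less than $10w(v)$. Split $w(v)$ into shares of size $y_v$, one for each $u\in N_v$. Assign each share to the first case that applies.

\begin{enumerate}
\item \emph{$u$ was active by step $t-2$.} Then its recommendation reached $v$ in an offer at price $x_v$. By~\eqref{eq:offer}, summed over all offers to clients, these shares total at most $A$ in expectation.

\item \emph{$u$ is the pivot of the parent of $Z$ or of a child of $Z$.} At most $g$ pairs of hubs are pivots of a parent and a child, and each pair accounts for at most two shares. These shares total at most $2\kappa g$.

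\item \emph{$u$ is inactive after step $t$.} Then $w(v)\le w(u)\le\lambda(u)<10w(v)$. So $u$ is a client, $w(u)=w(v)$ and $y_u=y_v$. It is offered $x_u$ at step $t+1$, and this offer determines $v$. By~\eqref{eq:offer}, these shares total at most $A$ in expectation.

\item \emph{$u$ is a client who paid the default price at step $t-1$ or $t$.} All shares involving this $u$ total at most $\lambda(u)<10x_u$. This case contributes at most $10A$ in expectation.

\item \emph{$u$ is a non-client who paid 1 at step $t-1$ or $t$.} Call a region \emph{marked} if one of its buyers pays 1 at that region's step. The expected number of marked regions is at most $A$.

If $u$ paid at step $t$, then $Z$ is marked, and all shares of its pivot total $w(v)\le1$. Such shares contribute at most $A$ in expectation.

If $u$ paid at step $t-1$, then the parent of $Z$ is marked. Put $\Phi(Z)=\max(w(Z)/10-1,0)$. Since $Z$ was not retired, the shares of $v$ of this kind total at most
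\[
\beta(Z)\le\min(w(Z)/10,\,1)=w(Z)/10-\Phi(Z).
\]
Summed over the children $Z$ of a marked region $Z'$, the right side is at most
\[
1+\Bigl(\Phi(Z')-\sum_{Z\text{ child of }Z'}\Phi(Z)\Bigr).
\]
The bracket is nonnegative for every region $Z'$. Its sum over all regions telescopes to at most $T/10$. So these shares contribute at most $A+T/10$ in expectation.
\end{enumerate}
The cases are exhaustive, because a neighbor of $v$ activated at step $t-1$ or $t$ was in the same region as $v$ at that step. Adding all the bounds gives $T\le25A+T/2+2\kappa g$, as required.
\end{proof}

\begin{theorem}\label{thm:icm}
For every Independent Cascade model and every network:
\begin{enumerate}
\item There is a polynomial-time non-adaptive strategy that is $O(\gamma(\min(K,n)))$-competitive. This is best possible as a function of $K$ and as a function of $n$.
\item There is a polynomial-time adaptive strategy that is $O(1)$-competitive.
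\end{enumerate}
\end{theorem}
\begin{proof}
We choose uniformly among a constant number of strategies, which between them cover the terms of Lemma~\ref{lem:icmupper}. \sml{} earns $\Omega(\kappa g)$, where $\kappa g=g/J$. Charging each hub a price attaining $R(s_v)$ earns at least $\sum_vR(s_v)$. By Lemmas~\ref{lem:cacti} and~\ref{lem:upper}, $\val(H)\le U_1+U_2+U_3$.

For part 1, use Lemma~\ref{lem:arcs} for each $U_i$ and Lemma~\ref{lem:hubs} for $\sum_vR(k_v)$. Here $W\le\min(K,n)$ and $\log\log(W+16)=O(\gamma(W))$. The lower bound is Lemma~\ref{lem:lowcycles}. For part 2, use Lemmas~\ref{lem:adaptlinks} and~\ref{lem:adapthubs} instead.
\end{proof}

\subsection{Linear Threshold}
Here the strategy of~\cite{AMSX} is already optimal up to a constant in the worst case, and only its analysis needs to change.

\begin{theorem}\label{thm:ltm}
In every Linear Threshold model, \sml{} with suitable $f$ and $c$ is $O(1+\log K)$-competitive. As a function of $K$, this is best possible for non-adaptive strategies.
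\end{theorem}
\begin{proof}
Let $\kappa=\max_xxB(x)$. A buyer of degree one shows that $K\ge1/\kappa$ for every valid choice of parameters. Take $f=\frac12$, a price $c$ attaining $\kappa$, and $q=B(c)/2$. Then $J=4/\kappa$, and \sml{} earns $\Omega(\kappa g)$.

A buyer pays at most her largest valuation. Its mean is at most
\[
\int_0^1\min(1,\kappa/x)\,dx=\kappa(1+\ln(1/\kappa))=:\eta\le1 .
\]
A link can pay only if its first price is positive, and that event is independent of its valuations. An early offer at a positive price is rejected with probability at least $\frac12$. A chain sees at most two such rejections and one late offer, so in expectation at most five of its links get a positive first price. Hence $\OPT\le5\eta g$, which proves the upper bound. It also shows that we may always take $L=5$. The lower bound is Lemma~\ref{lem:lowltm}.
\end{proof}

\section{Conclusions}
We have determined, up to absolute constants, how much a seller can lose by fixing prices in advance, both for general buyers and in the two standard models. The optimal guarantees are attained in polynomial time. The dependence on $L$ comes entirely from nested cycles, and an adaptive seller avoids it. For Independent Cascade, an efficient adaptive seller avoids all dependence on the model.

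\section{Open Questions}
We do not know whether Linear Threshold models admit a polynomial-time adaptive strategy with an absolute constant ratio. General models do not unless $\mathrm{NP}=\mathrm{RP}$, by Lemma~\ref{lem:hard}. Corollary~\ref{cor:gap} leaves open the exact gap when $c$ or $q$ exceeds $\frac12$. It would also be interesting to treat buyers whose valuations depend on which friends recommend the product.

\section{Appendix}
We prove the lower bounds here. To bound the revenue of non-adaptive strategies, it is enough to consider deterministic prices.

\subsection{The dependence on $L$}
\begin{lemma}\label{lem:lowcycles}
For every sufficiently large $z$, there are an Independent Cascade model with $p(1)=\frac12$ and a network such that $n,L,K\le z$ and the adaptivity gap is $\Omega(\gamma(z))$.
\end{lemma}
Because $p(1)=\frac12$, every choice of $f$, $c$ and $q\le\frac12$ is valid for this model, as Corollary~\ref{cor:gap} requires.

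\begin{proof}
Let $k\ge2$ be even and let $h=k^3$. Valuations take values in $\{0,k^{-h},\dots,k^{-1},1\}$, with $\Pr[X<k^{-i}]=\epsilon_i$. Here $\epsilon_0=\frac12$, and $\epsilon_i=k^{-2i}$ for $1\le i\le h$.

A positive price $x$ has \emph{class} $i$ if $k^{-i}$ is the smallest possible valuation that is at least $x$. An early offer at that price is rejected with probability $\epsilon_i$, and
\begin{equation}\label{eq:class}
x\le k^{-i}\le2k^i\epsilon_i .
\end{equation}
A line sees at most two early rejections and one late offer. So we may take $L=4k^h+1$ and $K=2L$.

Let $\Gamma_0$ be a single vertex, its root. For $j\ge1$, the graph $\Gamma_j$ has a \emph{level-$j$ cycle} through its root. Going forward from the root, this cycle has $k$ \emph{segments} of $k^{2j-1}$ buyers, each segment followed by one \emph{junction}. Each junction is the root of its own copy of $\Gamma_{j-1}$. The network is $\Gamma_h$, with its root as the seed. It has $k^{h-j}$ cycles of level $j$, at most $2k^h$ junctions, and at most $4k^{2h}$ vertices.

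\medskip\noindent\emph{An adaptive strategy.}
Quote $k^{-j}$ to a segment buyer of level $j$ if her only active neighbor is her predecessor on the cycle. Make every other offer free. Working backward around each cycle, we see that every buyer becomes active.

On a level-$j$ cycle, the first $k^{2j}/2$ segment buyers all have $X_1\ge k^{-j}$ with probability at least $\frac12$. In that case each of them hears from her predecessor first and pays $k^{-j}$. So the cycle earns at least $k^j/4$ in expectation, and $\OPT\ge hk^h/4$.

\medskip\noindent\emph{Non-adaptive strategies.}
Let $N_jk^j$ be the supremum of the expected revenue from segment buyers in $\Gamma_j$ under fixed prices, with the root as the seed. We show by induction that
\[
N_j\le M_j:=k^2+16j/k .
\]
Clearly $N_0=0$. Fix prices on $\Gamma_j$, and let $t$ be the fraction of the $k^{2j}$ segment buyers of its level-$j$ cycle whose price has class $j$.

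These buyers pay at most $tk^j$. Segment buyers of this cycle with class above $j$ pay at most $k^{j-1}$. The inactive vertices of the cycle form an interval, so its segments see at most two early rejections and one late offer in all. By~\eqref{eq:class}, those with class below $j$ pay at most $4k^{j-1}+1$ in expectation. The segments of the cycle therefore earn at most $(t+6/k)k^j$.

A copy of $\Gamma_{j-1}$ earns nothing unless its root becomes active, and that event is independent of the other valuations in the copy. Let $\zeta$ be the expected fraction of the $k$ junctions that stay inactive. Then the revenue from all segments, divided by $k^j$, is at most
\begin{equation}\label{eq:rec}
t+6/k+(1-\zeta)M_{j-1}.
\end{equation}
If $t\le10/k$, this is at most $M_j$.

Suppose $t>10/k$. Let $a_ik^{2j}$ be the number of class-$j$ segment buyers before the $i$th junction. The sequence $a_i$ rises from $a_0=0$ to $a_k=t$ in steps of at most $1/k$. So at least $kt/2-1\ge kt/4$ junctions have $a_i\in[t/4,3t/4]$.

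Such a junction stays inactive if, on each side of it, some class-$j$ segment buyer has $X_1$ below her price. Indeed, neither of these two buyers can receive a second recommendation before one of them buys. This event has probability at least $(1-e^{-t/4})^2\ge t^2/25$. Hence $\zeta\ge t^3/100$, and
\[
\zeta M_{j-1}\ge t^3k^2/100\ge t .
\]
So~\eqref{eq:rec} is again at most $M_j$, which completes the induction.

Including the junctions, fixed prices earn at most $(17k^2+2)k^h\le18k^2k^h$. The gap is at least $k/72$. Finally, take the largest even $k$ with $2k<\gamma(z)$. Then $z>(2k)^{8k^3}\ge4k^{2h}\ge\max(n,K)$.
\end{proof}

\subsection{The dependence on $J$}
We use the following consequence of Friedman's theorem~\cite{Friedman}, obtained by taking bipartite double covers.

\begin{fact}\label{fact:expander}
For every $d\ge3$ and all sufficiently large even $N$, there is a simple $d$-regular bipartite graph with $N$ vertices on each side whose biadjacency matrix has second singular value at most $2\sqrt d$.
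\end{fact}

\begin{lemma}\label{lem:lowlayers}
For all $f\in[0,1)$ and $c,q\in(0,\frac12]$, there is a model with these parameters and with $L=3$ whose adaptivity gap on some network is $\Omega(J)$.
\end{lemma}
\begin{proof}
A buyer is \emph{stubborn} with probability $\frac12$, \emph{eager} with probability $q$, and neither with the remaining probability. At degree $d$, she has $X_i=1$ if she is not stubborn and $i\ge d-\sqrt d$. Failing that, she has $X_i=c$ if she is eager and $i>fd$. In all other cases $X_i=0$. The parameters $f,c,q$ are valid. The expected payment from an early offer is at most its probability of rejection, so $L=3$ is valid.

Let $k=\lceil J\rceil\ge4$. Take $d_k=4k^3$, and $d_j=d_{j+1}^3$ for $2\le j<k$. Let $N$ be large and even. The network has layers $V_1,\dots,V_k$ of $N$ buyers each. For $i<j$, join $V_i$ to $V_j$ by a $d_j$-regular graph from Fact~\ref{fact:expander}. Add a path $z_0,\dots,z_{2k-1}$ with seed $z_0$, and join $z_{2j-1}$ to all of $V_j$.

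For $j\ge2$, a buyer in $V_j$ has $(j-1)d_j$ neighbors in earlier layers, and $1+\sum_{l>j}d_l\le\sqrt{d_j}$ other neighbors. Her degree $d$ satisfies $d_j\le d\le kd_j\le d_j^2$.

\medskip\noindent\emph{An adaptive strategy.}
Quote 0 to $z_i$ at step $i$, and to $V_j$ at step $2j$. Quote 1 in all other offers. With probability $1-o(1)$ as $N\to\infty$, every layer has between $N/3$ and $2N/3$ stubborn buyers. In that case no $z_{2j-1}$ can accept price 1, because at least $N/3$ of its neighbors stay inactive until step $2j$. So each $z_i$ becomes active exactly at step $i$.

All recommendations from earlier layers then reach $V_j$ by step $2j-1$. Hence every non-stubborn buyer in $V_2,\dots,V_k$ pays 1, and $\OPT=\Omega(kN)$.

\medskip\noindent\emph{Non-adaptive strategies.}
Let $P$ be the set of layer buyers with a positive price. Stubborn members of $P$ never become active. Let $\rho_jN$ be the number of members of $P$ in layers before $V_j$. For $v\in V_j$ with $j\ge2$, let $n_v$ be the number of these adjacent to $v$. The singular value bound and the triangle inequality give
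\[
\sum_{v\in V_j}(n_v-\rho_jd_j)^2\le4k^2d_jN .
\]
So $n_v\ge(\rho_j-1)d_j$ for all but $N/k$ buyers of $V_j$.

If $\rho_j\ge5$, call $v\in V_j$ \emph{exceptional} when she has fewer than $(\rho_j-1)d_j/3$ stubborn neighbors in $P$. When $n_v\ge(\rho_j-1)d_j$, Chebyshev's inequality bounds the probability of this by $9/n_v\le1/k$. So the expected number of exceptional buyers over all layers is at most $2N$.

Let $v\in V_j$ be a buyer of degree $d$ who is not exceptional. If $\rho_j\ge5$, then more than $d_j\ge\sqrt d$ of her neighbors never recommend. She then pays at most $c$, and only if she is eager. If $\rho_j\ge5+3(1-f)k$, then also more than $(1-f)d$ of her neighbors never recommend, and she pays nothing.

For any $s$, the layers with $\rho_j<s$ contain at most $(s+1)N$ members of $P$. Counting the path, the exceptional buyers and the two ranges of $\rho_j$, the expected revenue is at most
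\[
2k+2N+6N+cq\,(6+3(1-f)k)N=O(N).
\]
The gap is therefore $\Omega(k)=\Omega(J)$.
\end{proof}

For efficient strategies, adaptivity does not remove the term $J$ either.

\begin{lemma}\label{lem:hard}
Fix a sufficiently small rational $c>0$. There is a model with $L=3$ and $J=2/c$ for which no polynomial-time adaptive strategy is $(J/64)$-competitive on all networks, unless $\mathrm{NP}=\mathrm{RP}$.
\end{lemma}
\begin{proof}
By the 2-to-2 games theorem~\cite{KMS17,DKKMS,KMS18}, it is NP-hard to distinguish $N$-vertex graphs with an independent set of size at least $N/4$ from those with none larger than $cN$. Add a seed adjacent to all vertices of such a graph.

With probability $\frac12$, all valuations of a buyer are 0. Otherwise she has $X_d=1$, and $X_i=c$ for $i<d$. We may take $f=0$, $q=\frac12$ and $L=3$.

The buyers who pay more than $c$ form an independent set. So in the second case every run earns at most $2cN$. In the first case, charging 1 on the independent set and 0 elsewhere earns at least $N/8$ in expectation. A $(J/64)$-competitive strategy then earns at least $4cN$ in expectation, and so it earns more than $2cN$ with probability at least $2c$. Simulating it distinguishes the two cases with one-sided error.
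\end{proof}

\subsection{The Linear Threshold gap}
\begin{lemma}\label{lem:lowltm}
For every integer $h\ge4$, there is a Linear Threshold model with $K\le20\cdot2^h$ whose adaptivity gap on some network is at least $h/16$.
\end{lemma}
\begin{proof}
Let $\kappa=2^{-h}$ and $B(x)=\min(1,\kappa/x)$. The proof of Theorem~\ref{thm:ltm} gives $K\le20/\kappa$. Take a path $z_0,\dots,z_{2h-1}$ with seed $z_0$, and add $2h$ \emph{customers}, each adjacent to the whole path. A fixed price earns at most $\kappa$ from any buyer, so non-adaptive strategies earn at most $4h\kappa$.

An adaptive seller quotes $z_i$ the price 0 at step $i$, and the price 1 before that. She quotes the customers 1 up to step $h$, and $2^{-i}$ at step $h+i$ for $1\le i\le h$.

With probability at least $1-2h\kappa\ge\frac12$, all thresholds on the path exceed $\kappa$, and each $z_i$ becomes active exactly at step $i$. A customer with $\theta\le\kappa2^{i-1}$ then buys by step $h+i$ and pays at least $2^{-i}$. Her expected payment is at least
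\[
\sum_{i=1}^h2^{-i-1}\cdot\kappa2^{i-1}=\frac{h\kappa}4 .
\]
Hence $\OPT\ge h^2\kappa/4$, and the gap is at least $h/16$.
\end{proof}

\end{document}
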